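# Faithful flatness over Hopf subalgebras via noncommutative rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly finite Hopf algebra is faithfully flat, and even projective, over every Hopf subalgebra that satisfies the strong rank condition. This includes all noetherian Hopf subalgebras and all those of finite Gelfand–Kirillov dimension. We also prove flatness over amenable coideal subalgebras. When the antipode is bijective, every normal Hopf ideal comes from a faithfully flat Hopf–Galois extension. In particular, the Takeuchi–Montgomery flatness question has a positive answer for all noetherian Hopf algebras of finite Gelfand–Kirillov dimension and for all PI Hopf algebras.

## 1. Introduction

Structure theorems for relative Hopf modules, from Takeuchi [T79] to Aguiar and Chase [AC], rest on a Galois condition and a faithful flatness condition. For a Hopf algebra $H$ over a Hopf subalgebra $A$, the Galois map is always bijective, so everything depends on flatness. Takeuchi [T72] and Montgomery [Mo, Question 3.5.4] asked whether $H$ is always faithfully flat over $A$.

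Some finiteness hypothesis is needed. Schauenburg gave the first counterexamples [Scha], and Skryabin showed that flatness can fail even when $A$ is finite-dimensional [S25b].

A ring $R$ is **weakly finite** if $xy=1$ implies $yx=1$ in every $M_n(R)$. Noetherian, PI and residually finite-dimensional algebras are weakly finite.

### Previous results

Faithful flatness over all Hopf subalgebras is known when $H$ is commutative or cocommutative [T72], has cocommutative coradical [Ma], is finite-dimensional [NZ], is cosemisimple [Ch], or is noetherian and PI [HTWZ, Corollary 3.3]. It is also known in these cases:

- $H$ is noetherian and $A$ is central [Schn].
- $H$ is weakly finite and $A$ is finite-dimensional [S07] or commutative [S25b].
- $A$ is semiprime noetherian of finite global dimension [S25b].
- $A$ and $H$ have artinian classical quotient rings [S10]. This holds if both are noetherian and $H$ is residually finite-dimensional [S20a].
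- $A$ is PI, and $H$ is residually finite-dimensional with an artinian ring of fractions [S20b].

Flatness over coideal subalgebras is known for commutative $H$ [MW] and under the corresponding hypotheses of [S07, S10, S20a, S20b].

### New results

The base field $k$ is arbitrary. Write $A^+=A\cap\ker\varepsilon$. Let $\mathcal M_A^H$ be the category of right $A$-modules $M$ with a right $H$-coaction satisfying $\rho(ma)=m_0a_1\otimes m_1a_2$.

A ring $A$ satisfies the right **strong rank condition** if there is no injective map $A^{n+1}\to A^n$ of right modules. This holds if $A$ has finite right uniform dimension, and so if $A$ is right noetherian.

An algebra $A$ is **left amenable** if, for every finite-dimensional subspace $V\subseteq A$ and every $\eta>0$, there is a nonzero finite-dimensional subspace $F\subseteq A$ with
$$\dim VF\le(1+\eta)\dim F.$$
Counting dimensions in $F^{n+1}\to(VF)^n$ shows that this implies the right strong rank condition.

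We say that $A$ has **subexponential growth** if all its finitely generated subalgebras do. Such an algebra is left amenable: take $F=(k+V)^n$ for a suitable $n$. Examples are algebras of finite Gelfand–Kirillov dimension and, by [Be], all PI algebras.

**Theorem 1.** *Let $H$ be a weakly finite Hopf algebra. Let $A$ be a Hopf subalgebra satisfying the left or the right strong rank condition. Then $S(A)=A$, and every object of $\mathcal M_A^H$ is a projective $A$-module. Moreover $H$ is a projective generator, hence faithfully flat, as a left and as a right $A$-module.*

The next theorem assumes nothing about the subalgebra. Put
$$A'=\{h\in H:\ \overline{h_1}\otimes h_2=\overline 1\otimes h\ \text{ in } H/HA^+\otimes H\}.$$

**Theorem 2.** *Let $H$ be a weakly finite Hopf algebra with bijective antipode, for instance any noetherian Hopf algebra.*

1. *For every Hopf subalgebra $A$, the space $A'$ is a Hopf subalgebra satisfying the conclusions of Theorem 1. The algebra $H$ is faithfully flat over $A$, on either side, if and only if $A=A'$. In all cases $H$ is faithfully coflat over $H/HA^+$.*
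2. *Let $I$ be a normal Hopf ideal, and let $A$ be the algebra of $H/I$-coinvariants. Then $I=HA^+$, and $A\subseteq H$ is a faithfully flat $H/I$-Galois extension.*

Thus, for quotients by normal Hopf ideals, both hypotheses of Schneider's structure theorem hold automatically, and so does the category equivalence of [AC, Theorem 6.4].

**Theorem 3.** *A weakly finite Hopf algebra is flat as a left module over every left amenable right coideal subalgebra.*

**Corollary 4.** *A noetherian Hopf algebra is faithfully flat over a Hopf subalgebra $A$ if and only if $A$ is noetherian, if and only if $A$ satisfies the strong rank condition.*

**Corollary 5.** *Let $H$ be a weakly finite Hopf algebra of subexponential growth. For example, $H$ may be any noetherian Hopf algebra of finite Gelfand–Kirillov dimension, or any PI Hopf algebra. Then:*

1. *$H$ has bijective antipode and is left and right faithfully flat over every Hopf subalgebra.*
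2. *$H$ is left and right flat over every left or right coideal subalgebra.*
3. *The map $A\mapsto HA^+$ is a bijection from normal Hopf subalgebras to normal Hopf ideals.*
4. *If $H$ is noetherian, so is every Hopf subalgebra.*

The case $A=H$ of Theorem 1 contains Sciandra's theorem that noetherian Hopf algebras have bijective antipode [Sci].

### Scope

By [S25b, Theorem 0.1 and Corollary 1.4], weak finiteness cannot be omitted from Theorems 1, 2(1) and 3.

Theorem 3 needs a hypothesis on the subalgebra even when $H$ is noetherian. Let $G$ be a polycyclic group containing a free submonoid on $x,y$. Then $A=k\langle x,y\rangle$ is a coideal subalgebra of $kG$, and $A^2$ embeds in $A$. Flatness would embed $(kG)^2$ in the noetherian module $kG$, which is impossible.

We do not decide whether every Hopf subalgebra of a noetherian Hopf algebra of exponential growth is noetherian. By Corollary 4, this is exactly what remains of the flatness question for noetherian Hopf algebras.

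### Method

A tensor product map between comodules gives a space of linear maps. We show that weak finiteness forces the first term of its Harder–Narasimhan filtration to be a subcomodule. For simple comodules this produces invertible block matrices, which replace the determinants of the commutative theory. No quotient rings and no finite-dimensional representations of $H$ are used.

## 2. Conventions and quoted results

We use Sweedler notation without summation signs. A Hopf subalgebra is a subbialgebra $A$ with $S(A)\subseteq A$. Comodules are right comodules unless stated otherwise. The spaces and comodules denoted $X,Y,V$ are finite-dimensional.

For an algebra $R$, let $X_R=X\otimes R$, a free right $R$-module. We identify $\operatorname{Hom}_R(X_R,Y_R)$ with $\operatorname{Hom}(X,Y)\otimes R$, and a linear map $\phi$ with $\phi\otimes1$.

An $H$-comodule $X$ gives an automorphism of $X_H$:
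$$c_X(x\otimes h)=x_0\otimes x_1h,\qquad c_X^{-1}(x\otimes h)=x_0\otimes S(x_1)h.$$
A subspace $U$ is a subcomodule exactly when $c_X(U_H)\subseteq U_H$.

Weak finiteness passes to opposite rings and to directed unions. It says that a split injection between free modules of the same finite rank is bijective. In particular:

**(W)** If $R$ is weakly finite, $u\in\operatorname{Aut}_R(X_R)$, and $u(U_R)\subseteq U_R$ for a subspace $U\subseteq X$, then $u(U_R)=U_R$.

A Hopf subalgebra is normal if it is stable under both adjoint actions. A Hopf ideal $I$ is normal if, for all $h\in I$,
$$h_2\otimes S(h_1)h_3\in I\otimes H,\qquad h_1S(h_3)\otimes h_2\in H\otimes I.$$

We use four published results.

**(Q1)** The antipode of a weakly finite Hopf algebra is injective [S06, Theorem A].

**(Q2)** Suppose $H$ is faithfully flat as a left module over a right coideal subalgebra $A$. Then $M\mapsto M/MA^+$ is an equivalence from $\mathcal M_A^H$ to the category of $H/HA^+$-comodules [T79, Theorem 1]. If $S$ is bijective and $H$ is faithfully flat on both sides, then $H$ is faithfully coflat on both sides over $H/HA^+$; see [S25a, Theorem 1.7].

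**(Q3)** For a normal Hopf subalgebra $A$, the space $HA^+=A^+H$ is a normal Hopf ideal. For a normal Hopf ideal $I$, the left and right $H/I$-coinvariants coincide and form a normal Hopf subalgebra [Schn, §1].

**(Q4)** Let $k$ be algebraically closed, let $\dim X=\dim Y$, and let $\mathcal B\subseteq\operatorname{Hom}(X,Y)$ be a subspace. Suppose $\dim\mathcal BU\ge\dim U$ for every subspace $U\subseteq X$. Then, for some $d\ge 1$, a matrix in $M_d(\mathcal B)$ is a bijection $X^d\to Y^d$.

Here $\mathcal BU$ is the span of the images of $U$. Statement (Q4) is the basic theorem on noncommutative rank. It follows from [Ki] and [DW]; see [IQS] for a direct proof.

## 3. Linear algebra over a weakly finite ring

**Lemma 3.1.** *Let $N\subseteq\operatorname{Hom}(X,Y)$ be a subspace and let $p,q\ge1$. Suppose $p\dim NU\ge q\dim U$ for all subspaces $U\subseteq X$. Then, for some $d\ge1$, a matrix in $M_{dp\times dq}(N)$ is an injection $X^{dq}\to Y^{dp}$.*

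*Proof.* The inequality also holds for subspaces $U\subseteq X^s$, with $N$ acting diagonally. To see this, filter $X^s$ and $Y^s$ by the sums of the first $i$ copies, and use $N\operatorname{gr}_iU\subseteq\operatorname{gr}_i(NU)$.

The hypothesis therefore persists over finite extensions of $k$, and hence over $\overline k$. An injective matrix over $\overline k$ is defined over an extension of some finite degree $s$. As a $k$-linear map, it is an injective matrix with entries in $N$, of $s$ times the size. So we may assume that $k$ is algebraically closed.

Put $e=p\dim Y-q\dim X\ge0$ and
$$\mathcal B=M_{p\times q}(N)\oplus\operatorname{Hom}(k^e,Y^p)\subseteq\operatorname{Hom}(X^q\oplus k^e,Y^p).$$
If $U\not\subseteq X^q$, then $\mathcal BU=Y^p$. If $U\subseteq X^q$, let $U_0\subseteq X$ be the span of the coordinates of its elements. Then $\mathcal BU=(NU_0)^p$, whose dimension is at least $q\dim U_0\ge\dim U$. Apply (Q4) and restrict the resulting bijection to $X^{dq}$. ∎

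Let $X\ne0$ and $N\subseteq\operatorname{Hom}(X,Y)$. The **slope** of a nonzero subspace $U\subseteq X$ is $\dim NU/\dim U$. Let $\mu$ be the least slope, and put
$$\theta(U)=\dim NU-\mu\dim U\ge0.$$
We have $\theta(U+U')+\theta(U\cap U')\le\theta(U)+\theta(U')$. So there is a largest subspace on which $\theta$ vanishes. It is nonzero, and we call it the **core** of $N$.

**Lemma 3.2 (invariance of the core).** *Let $R$ be a weakly finite algebra. Suppose $u\in\operatorname{Aut}_R(X_R)$ and $v\in\operatorname{Aut}_R(Y_R)$ satisfy*
$$v^{-1}Nu\subseteq N\otimes R.$$
*Then the core $U$ of $N$ satisfies $u(U_R)=U_R$.*

*Proof.* Put $P=u(U_R)$ and $Q=v((NU)_R)$. These are free direct summands of $X_R$ and $Y_R$, of ranks $\dim U$ and $\dim NU$. The hypothesis gives $NP\subseteq Q$. Define
$$P^\sharp=\sum_{\lambda\in R^*}(1\otimes\lambda)P\subseteq X,\qquad Q^\sharp=\sum_{\lambda\in R^*}(1\otimes\lambda)Q\subseteq Y.$$
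Then $P\subseteq(P^\sharp)_R$ and $NP^\sharp\subseteq Q^\sharp$. We claim that $\theta(P^\sharp)=0$.

If $\mu=0$, then $Q=0$ and the claim is clear.

If $\mu>0$, Lemma 3.1 gives an injective $f\in M_{p\times q}(N)$ with $q/p=\mu$. The map $f$ has a $k$-linear left inverse, and $P^q$ is a direct summand of $X_R^q$. So $f:P^q\to Q^p$ is a split injection. Both modules are free of rank $q\dim U=p\dim NU$. Weak finiteness gives $f(P^q)=Q^p$.

Applying the maps $1\otimes\lambda$ and summing, we obtain $f((P^\sharp)^q)=(Q^\sharp)^p$. Therefore
$$p\dim NP^\sharp\le p\dim Q^\sharp=q\dim P^\sharp,$$
which proves the claim.

By the definition of the core, $P^\sharp\subseteq U$. Hence $u(U_R)\subseteq U_R$, and (W) gives equality. ∎

## 4. Three consequences for comodules

In this section $H$ is a weakly finite Hopf algebra.

**Lemma 4.1.** *Let $X$ be a simple comodule and $Y$ a nonzero vector space. Let $N\subseteq\operatorname{Hom}(Y,X)$ be a subspace whose elements have zero common kernel. Suppose that*
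$$v^{-1}Nu\subseteq N\otimes H$$
*for some $u\in\operatorname{Aut}_H(Y_H)$ and some $v\in\{c_X,c_X^{-1}\}$. Then, for some $p,q\ge1$, a matrix in $M_{p\times q}(N)$ is a bijection $Y^q\to X^p$.*

*Proof.* The operation $\phi\otimes h\mapsto\phi^t\otimes h$ takes maps over $H$ to maps over $H^{\mathrm{op}}$ and reverses composition. Thus $N^t\subseteq\operatorname{Hom}(X^*,Y^*)$ satisfies
$$u^tN^t(v^t)^{-1}\subseteq N^t\otimes H^{\mathrm{op}}.$$
By Lemma 3.2, the core $U\subseteq X^*$ of $N^t$ is preserved by $(v^t)^{\pm1}$. So its annihilator $U^\perp$ is a proper subcomodule of $X$. Since $X$ is simple, $U=X^*$.

The hypothesis on kernels says that $N^tX^*=Y^*$. The least slope is therefore $\dim Y/\dim X$. Lemma 3.1 gives an injective matrix $(X^*)^p\to(Y^*)^q$ with entries in $N^t$ and with $p\dim X=q\dim Y$. Its transpose is the required bijection. ∎

**Lemma 4.2.** *Let $m:X\otimes V\to Y$ be a surjective comodule map. Let $x\in X$ lie in no proper subcomodule. Then*
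$$\dim Y\le\dim X\cdot\dim m(x\otimes V).$$

*Proof.* We use induction on $\dim X$, the case $X=0$ being trivial. Put $r=\dim m(x\otimes V)$. For $z\in V$ let $n_z=m(-\otimes z)$, and let $N$ be the space of these maps. For $y\in X$, colinearity gives
$$c_Y\bigl(m(y\otimes z_0)\otimes S(z_1)\bigr)=m(y_0\otimes z_0)\otimes y_1z_1S(z_2)=n_zc_X(y\otimes1).$$
Thus $c_Y^{-1}n_zc_X=n_{z_0}\otimes S(z_1)\in N\otimes H$.

By Lemma 3.2, the core $U$ of $N$ is a nonzero subcomodule. Its slope is at most the slope $r$ of $kx$. So the subcomodule $W=m(U\otimes V)$ has dimension at most $r\dim U$. The induction hypothesis, applied to $(X/U)\otimes V\to Y/W$, gives $\dim Y/W\le r\dim X/U$. Add the two inequalities. ∎

**Lemma 4.3.** *Let $V,X\subseteq H$ be finite-dimensional right coideals, and let $0\ne F_0\subseteq X$ be a subspace. There is a nonzero right coideal $F\subseteq X$ with*
$$\frac{\dim VF}{\dim F}\le\frac{\dim VF_0}{\dim F_0}.$$

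*Proof.* Put $Y=VX$. Let $N$ consist of the left multiplications $n_z:X\to Y$ with $z\in V$. Since $\Delta$ is multiplicative, $c_Yn_zc_X^{-1}=n_{z_1}\otimes z_2$. Lemma 3.2, with $u=c_X^{-1}$ and $v=c_Y^{-1}$, shows that the core of $N$ is a right coideal. Take it for $F$. ∎

For cocommutative Hopf algebras, Bartholdi [Ba] proved a rounding theorem of the type of Lemma 4.3. An estimate related to Lemma 4.2, involving the Goldie dimension, appears in [ZZ].

## 5. Hopf subalgebras

Until the proof of Theorem 1, $H$ is weakly finite with bijective antipode, and $A$ is a Hopf subalgebra.

### Morphisms of free Hopf modules

For comodules $X,Y$ and a linear map $\phi:X\to Y$, put
$$\delta(\phi)=c_Y^{-1}\phi\,c_X\in\operatorname{Hom}(X,Y)\otimes H.$$
Then $\delta(\psi\phi)=\delta(\psi)\delta(\phi)$ and $(1\otimes\varepsilon)\delta(\phi)=\phi$. In leg notation we have $(1\otimes\Delta)c_X=(c_X)_{12}(c_X)_{13}$, and therefore
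$$(1\otimes\Delta)\delta(\phi)=(c_Y)_{13}^{-1}\,\delta(\phi)_{12}\,(c_X)_{13}.\tag{5.1}$$

Write $\delta(\phi)=\phi_0\otimes\phi_{-1}$. Equation (5.1) says that $\phi\mapsto\phi_{-1}\otimes\phi_0$ is a left coaction. It also shows that the matrix entries of $\delta(\phi)$ span a right coideal of $H$.

Define
$$\mathcal K(X,Y)=\{\phi:\ \delta(\phi)\in\operatorname{Hom}(X,Y)\otimes A\}.$$
These spaces are closed under composition, and $\mathcal K(X^q,Y^p)=M_{p\times q}(\mathcal K(X,Y))$. Since $A$ is a subcoalgebra, coassociativity gives
$$\delta(\mathcal K(X,Y))\subseteq\mathcal K(X,Y)\otimes A.\tag{5.2}$$

The module $X_A$ lies in $\mathcal M_A^H$, with coaction $x\otimes a\mapsto x_0\otimes a_1\otimes x_1a_2$. An $A$-linear map $g\in\operatorname{Hom}(X,Y)\otimes A$ is colinear exactly when
$$(c_Y)_{13}\,(1\otimes\Delta)(g)=g_{12}\,(c_X)_{13}.$$
Applying $\varepsilon$ to the middle leg gives $g=\delta((1\otimes\varepsilon)g)$. Together with (5.1), this proves:

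**(M)** The morphisms $X_A\to Y_A$ in $\mathcal M_A^H$ are exactly the maps $\delta(\phi)$ with $\phi\in\mathcal K(X,Y)$.

Call $A$ **closed** if, for all $X$ and $Y$, the inverse of every bijective element of $\mathcal K(X,Y)$ belongs to $\mathcal K(Y,X)$.

**Lemma 5.1.** *If $A$ satisfies the right strong rank condition, then $A$ is closed. If $A$ is closed, then $S(A)=A$.*

The first assertion uses a common-denominator argument of the kind introduced in [Sci].

*Proof.* Let $\phi\in\mathcal K(X,Y)$ be bijective. In chosen bases, $g=\delta(\phi)$ is a matrix in $M_n(A)$ that is invertible over $H$. The entries of $g^{-1}=\delta(\phi^{-1})$ span a right coideal $D$. We must show that $D\subseteq A$.

By the strong rank condition, the right $A$-linear map
$$M_n(A)\oplus A\to M_n(A),\qquad(y,a)\mapsto gy-a1_n$$
has a nonzero element $(y,a)$ in its kernel. Then $y=g^{-1}a$, so $a\ne0$. Hence the right ideal $J=\{a\in A:Da\subseteq A\}$ of $A$ is nonzero.

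For $d\in D$ and $a\in J$,
$$da_1\otimes a_2=(1\otimes S^{-1}(d_2))\,\Delta(d_1a)\in A\otimes H.$$
Thus $\Delta(J)\subseteq J\otimes A$. The counit does not vanish on a nonzero right coideal, so some $a\in J$ has $\varepsilon(a)=1$. Then $1=a_1S(a_2)\in J$, and $D\subseteq A$.

Now suppose $A$ is closed. The coalgebra $A$ is spanned by the entries of matrices $(a_{ij})$ over $A$ with $\Delta(a_{ij})=\sum_l a_{il}\otimes a_{lj}$ and $\varepsilon(a_{ij})=\delta_{ij}$. For such a matrix, let $Y=k^n$ be the comodule with $(c_Y)_{ij}=S^{-1}(a_{ji})$.

The matrix $c_Y^{-1}$ has entries $a_{ji}\in A$. So the identity map from the trivial comodule $k^n$ to $Y$ belongs to $\mathcal K(k^n,Y)$. Its inverse has image $c_Y$ under $\delta$. Closedness gives $S^{-1}(a_{ji})\in A$, and hence $S(A)=A$. ∎

### Projectivity

Suppose $B\subseteq\operatorname{End}(X)$ is a unital subalgebra with $\delta(B)\subseteq B\otimes H$. Then $B_H$ has an $H$-linear automorphism $u_B$ given by
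$$u_B(b\otimes h)=b_0\otimes b_{-1}h,\qquad u_B^{-1}(b\otimes h)=b_0\otimes S^{-1}(b_{-1})h.\tag{5.3}$$
The next lemma is akin to the freeness theorems of [S07].

**Lemma 5.2.** *If $X$ is a simple comodule and $B$ is as above, then $X^p\cong B^q$ as left $B$-modules for some $p,q\ge1$.*

*Proof.* For $x\in X$, let $e_x:B\to X$ be the map $b\mapsto bx$. These maps are $B$-linear and have zero common kernel. We have
$$c_Xe_xu_B(b\otimes h)=c_X\delta(b)(x\otimes h)=bx_0\otimes x_1h.$$
So $c_Xe_xu_B=e_{x_0}\otimes x_1$. Apply Lemma 4.1 with $Y=B$, $u=u_B$ and $v=c_X^{-1}$. ∎

**Proposition 5.3.** *If $A$ is closed, then every object of $\mathcal M_A^H$ is a projective $A$-module.*

*Proof.* Let $X$ be a simple comodule, and let $L\subseteq X_A$ be a subobject in $\mathcal M_A^H$. Put
$$B=\mathcal K(X,X),\qquad J=\{b\in B:\delta(b)X_A\subseteq L\}.$$
Then $J$ is a right ideal of $B$.

*Step 1: $L=\delta(J)X_A$.* Let $Y\subseteq L$ be a nonzero finite-dimensional subcomodule, and put $N=\mathcal K(Y,X)$. The map $g:Y_A\to X_A$ given by $y\otimes a\mapsto ya$ is a morphism of Hopf modules. By (M) and (5.2), $g\in N\otimes A$. Since $g$ is injective on $Y\otimes1$, the elements of $N$ have zero common kernel.

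By (5.2), Lemma 4.1 applies with $u=c_Y$ and $v=c_X$. It gives a bijective $f\in\mathcal K(Y^q,X^p)$. Since $A$ is closed, $\delta(f)$ is an isomorphism of Hopf modules $Y_A^q\cong X_A^p$.

Therefore $YA=g(Y_A)$ is a quotient of $X_A^p$ in $\mathcal M_A^H$. By (M), it is a sum of submodules $\delta(b)X_A$ with $b\in B$. These $b$ lie in $J$, because $YA\subseteq L$. As $L$ is the sum of its finite-dimensional subcomodules, Step 1 follows.

*Step 2: $X_A/L$ is projective.* By Lemma 5.2, there are $p,q\ge1$ and an isomorphism $X_A^p\cong(B\otimes A)^q$ of $(B\otimes A,A)$-bimodules. By Step 1, it induces an isomorphism of right $A$-modules
$$(X_A/L)^p\cong\bigl((B\otimes A)/\delta(J)(B\otimes A)\bigr)^q.$$

Since $S(A)=A$, the map $u_B$ in (5.3) restricts to an $A$-linear automorphism of $B\otimes A$. It satisfies $u_B(jb\otimes a)=\delta(j)u_B(b\otimes a)$. Hence it carries $J\otimes A$ onto $\delta(J)(B\otimes A)$. So $(X_A/L)^p\cong((B/J)\otimes A)^q$ is free.

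*Step 3: the general case.* Every nonzero Hopf module contains a simple subcomodule $X$. The nonzero Hopf submodule $XA$ is a quotient of $X_A$, so it is projective by Step 2.

By transfinite induction, every Hopf module has a continuous well-ordered filtration by Hopf submodules whose successive quotients are projective over $A$. As an $A$-module it is the direct sum of those quotients. ∎

### Proof of Theorem 1

Let $H$ be any weakly finite Hopf algebra. Following [Scha], form
$$\widehat H=\varinjlim\bigl(H\xrightarrow{S^2}H\xrightarrow{S^2}\cdots\bigr).$$
This Hopf algebra has bijective antipode. By (Q1), it is a directed union of copies of $H$. So it contains $H$ and is weakly finite.

Suppose $A$ satisfies the right strong rank condition. By Lemma 5.1, $A$ is closed in $\widehat H$ and $S(A)=A$. By Proposition 5.3, all objects of $\mathcal M_A^{\widehat H}$ are projective. These include all objects of $\mathcal M_A^H$.

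In particular $H/A$ is projective as a right $A$-module, so $H\cong A\oplus H/A$ is a projective generator. Likewise $S(H)$ is a projective generator as a right $A$-module. The anti-isomorphism $S:H\to S(H)$ maps $A$ onto $A$. So $H$ is also a projective generator as a left $A$-module.

If $A$ satisfies the left strong rank condition, apply the above to $H^{\mathrm{op,cop}}$, which has the same antipode. This gives $S(A)=A$. Then $A\cong A^{\mathrm{op}}$, so $A$ satisfies the right condition too. ∎

### Proof of Theorem 2(1)

The canonical maps
$$H\otimes_AH\to H/HA^+\otimes H,\qquad x\otimes y\mapsto\overline{x_1}\otimes x_2y,\tag{5.4}$$
$$H\otimes_AH\to H\otimes H/A^+H,\qquad x\otimes y\mapsto xy_1\otimes\overline{y_2}$$
are bijective. Their inverses are $\overline x\otimes y\mapsto x_1\otimes S(x_2)y$ and $x\otimes\overline y\mapsto xS(y_1)\otimes y_2$.

Let $z=1\otimes1\in H\otimes_AH$. The two bijections show that
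$$A'=\{h:hz=zh\}=\{h:h_1\otimes\overline{h_2}=h\otimes\overline1\text{ in }H\otimes H/A^+H\}.$$
By definition $A'$ is a right coideal. These two descriptions show that it is also a subalgebra and a left coideal. Hence it is a subbialgebra.

If $g\in M_n(A')$ is invertible over $H$, then $gz=zg$ implies $g^{-1}z=zg^{-1}$. So $g^{-1}\in M_n(A')$. Applied to the coefficient matrices of $A'$-comodules, this gives $S(A')\subseteq A'$. Applied to the matrices $\delta(\phi)$, it shows that $A'$ is closed. The conclusions of Theorem 1 for $A'$ now follow from Lemma 5.1 and Proposition 5.3, as above.

Thus $A=A'$ implies faithful flatness over $A$. Conversely, faithful flatness on either side implies $A=\{h:hz=zh\}$ by descent; see the proof of [AC, Proposition 6.7].

Finally, applying $1\otimes\varepsilon$ to the definition of $A'$ gives $(A')^+\subseteq HA^+$. Hence $H(A')^+=HA^+$, and faithful coflatness follows from (Q2) applied to $A'$. ∎

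## 6. Normal Hopf ideals: proof of Theorem 2(2)

Let $\pi:H\to Q=H/I$ be the quotient map. By (Q3),
$$A=\{h:\pi(h_1)\otimes h_2=1\otimes h\}$$
is a normal Hopf subalgebra. Since $HA^+\subseteq I$, we have $A'=A$. By Theorem 2(1), $H$ is faithfully flat over $A$ and $S(A)=A$.

Consequently $\overline H=H/HA^+$ is a Hopf algebra with bijective antipode. In view of (5.4), it remains to show that $\overline H\to Q$ is injective. In Steps 1–3 all comodules are finite-dimensional.

*Step 1: a $Q$-colinear map between $\overline H$-comodules is $\overline H$-colinear.*

First let $\phi:X\to Y$ be a $Q$-colinear map between $H$-comodules. This means that $(1\otimes\pi)\delta(\phi)=\phi\otimes1$. Applying $\pi$ to the middle leg of (5.1) shows that $\delta(\phi)$ has entries in $A$. Its image over $\overline H$ is therefore $\phi\otimes1$. So $\phi$ is $\overline H$-colinear.

By (Q2), every $\overline H$-comodule has the form $M/MA^+$ with $M\in\mathcal M_A^H$. It is thus a quotient of a finite-dimensional $H$-subcomodule of $M$. Since the antipodes are bijective, duality shows that it also embeds in an $H$-comodule. Composing a given map with such a surjection and such an embedding reduces Step 1 to the case already treated.

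*Step 2: simple $\overline H$-comodules remain simple over $Q$.*

Let $X$ be a simple $H$-comodule, and let
$$B=\{(1\otimes\lambda)c_X:\lambda\in H^*,\ \lambda(I)=0\}$$
be the image of $Q^*$ in $\operatorname{End}(X)$. For such a $\lambda$ we have
$$\delta\bigl((1\otimes\lambda)c_X\bigr)=(1\otimes\Lambda)c_X,\qquad\text{where }\Lambda(h)=\lambda(h_2)S(h_1)h_3.$$
Normality gives $\Lambda(I)=0$, and hence $\delta(B)\subseteq B\otimes H$.

By Lemma 5.2, $X$ is a generator for left $B$-modules. Every $Q$-subcomodule of $X$ is therefore a sum of images of $Q$-colinear endomorphisms of $X$. By Step 1 it is an $\overline H$-subcomodule. Every simple $\overline H$-comodule is a subquotient of some such $X$, so Step 2 follows.

*Step 3: every $Q$-subcomodule $W$ of an $\overline H$-comodule $U$ is an $\overline H$-subcomodule.*

Suppose $W\ne0$, and let $W_0\subseteq W$ be a simple $Q$-subcomodule. By Step 2 and the Jordan–Hölder theorem, $W_0$ is the image of a $Q$-colinear map from a simple $\overline H$-comodule to $U$. By Step 1, $W_0$ is an $\overline H$-subcomodule. Pass to $U/W_0$ and use induction on dimension.

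*Conclusion.* The kernel of $\overline H\to Q$ is a $Q$-subcomodule of $\overline H$. Apply Step 3 to its intersections with the finite-dimensional right coideals of $\overline H$. This shows that the kernel is a right coideal. The counit vanishes on it, so it is zero. ∎

## 7. Coideal subalgebras: proof of Theorem 3

Here $H$ is any weakly finite Hopf algebra. Regard a right coideal $F$ as a left comodule through $a\mapsto S(a_2)\otimes a_1$.

**Lemma 7.1.** *Let $F$ be a finite-dimensional right coideal and $E$ a finite-dimensional left comodule. Every left subcomodule $Z\subseteq F\otimes E$ satisfies*
$$\dim Z\le\dim F\cdot\dim(\varepsilon\otimes1)Z.$$

*Proof.* The linear dual of a finite-dimensional left comodule is a right comodule, with $\phi_0(e)\phi_1=e_{-1}\phi(e_0)$. Restriction is then a surjective comodule map $m:F^*\otimes E^*\to Z^*$. The space $m(\varepsilon|_F\otimes E^*)$ has dimension $\dim(\varepsilon\otimes1)Z$.

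By Lemma 4.2, it suffices to show that $\varepsilon|_F$ lies in no proper subcomodule of $F^*$. The annihilator of such a subcomodule would be a nonzero subspace $U\subseteq F\cap\ker\varepsilon$ with $c_F^{-1}(U_H)\subseteq U_H$. By (W), $U$ would be a right coideal. This is impossible, since $\varepsilon(U)=0$. ∎

Let $A$ be a left amenable right coideal subalgebra. We verify the equational criterion for flatness. Suppose that
$$\sum_{j=1}^n t_j\xi_j=0,\qquad t_j\in A,\quad\xi_j\in H.$$
Put $K=\{a\in A^n:\sum_jt_ja_j=0\}$. We must show that $\xi=(\xi_j)$ lies in $KH$.

Choose a finite-dimensional right coideal $V\subseteq A$ containing the $t_j$. Choose finite-dimensional subcoalgebras $C,D\subseteq H$ with $V\subseteq C$ and all $\xi_j\in D$. Let
$$T:D^n\to CD,\qquad T(\zeta)=\sum_jt_j\zeta_j,$$
and let $r$ be the rank of $T$. Fix $\eta>0$ with $\eta r<1$.

Every finite-dimensional subspace of $A$ lies in a finite-dimensional right coideal contained in $A$. So amenability and Lemma 4.3 give a nonzero finite-dimensional right coideal $F\subseteq A$ with
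$$\dim VF\le(1+\eta)\dim F.$$

The tensor product left coaction on $A\otimes H$ is
$$a\otimes h\longmapsto S(a_2)h_1\otimes(a_1\otimes h_2).$$
Left multiplication by $\Delta(t)$, for $t\in A$, is colinear. Indeed, in Sweedler notation,
$$S(t_2a_2)t_3h_1\otimes t_1a_1\otimes t_4h_2=S(a_2)h_1\otimes t_1a_1\otimes t_2h_2.$$
Hence
$$\tau:F\otimes D^n\to VF\otimes CD,\qquad\tau(a\otimes\zeta)=\sum_j\Delta(t_j)(a\otimes\zeta_j)$$
is a map of left comodules. It satisfies $(\varepsilon\otimes1)\tau=T(\varepsilon\otimes1)$.

Put $L=(\varepsilon\otimes1)\ker\tau$. Then $L\subseteq\ker T$, and $(\varepsilon\otimes1)\operatorname{im}\tau\subseteq\operatorname{im}T$. Lemma 7.1, applied to the kernel and to the image of $\tau$, gives
$$\dim F\cdot\dim D^n=\dim\ker\tau+\dim\operatorname{im}\tau\le\dim F\cdot\dim L+r\dim VF.$$
Dividing by $\dim F$ and subtracting $r$, we obtain
$$\dim\ker T\le\dim L+\eta r.$$
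Since $\eta r<1$, it follows that $L=\ker T$. In particular $\xi\in L$.

Finally, consider the bijection $\beta:A\otimes H\to A\otimes H$ given by $\beta(a\otimes h)=a_1\otimes a_2h$. It satisfies
$$\beta(ta\otimes h)=\Delta(t)\beta(a\otimes h),\qquad(\varepsilon\otimes1)\beta(a\otimes h)=ah.$$
The first identity gives $\ker\tau\subseteq\beta^{\oplus n}(K\otimes H)$. The second then gives $L\subseteq KH$. Hence $\xi\in KH$. ∎

## 8. Proofs of the corollaries

**Corollary 4.** If $H$ is faithfully flat as a left $A$-module, then $JH\cap A=J$ for every right ideal $J$ of $A$. So $A$ is right noetherian. The other side is symmetric. A ring that is noetherian on one side satisfies the strong rank condition on that side. By Theorem 1, that condition implies faithful flatness on both sides. ∎

**Corollary 5.** Every subalgebra of $H$ or of $H^{\mathrm{op}}$ is left amenable.

Part (1) follows from Theorem 1. Bijectivity of $S$ is the case $A=H$, combined with (Q1).

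The algebras $H$, $H^{\mathrm{op}}$, $H^{\mathrm{cop}}$ and $H^{\mathrm{op,cop}}$ are now all weakly finite Hopf algebras. Applying Theorem 3 to each gives (2).

For (3), the map $A\mapsto HA^+$ and the passage to coinvariants are well defined by (Q3). They are mutually inverse by part (1) and the two parts of Theorem 2.

Part (4) follows from (1) and Corollary 4. ∎
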